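\documentclass[preprint,12pt]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\begin{frontmatter}

\title{Nonexistence of generalized friendship graphs with many vertices of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $P_k$-graph is a finite graph in which any two vertices are joined by exactly one path of length~$k$.
The $P_2$-graphs are described by the friendship theorem, and Kotzig conjectured in 1974 that there are no $P_k$-graphs for~$k\ge3$.
This has been verified for~$k\le 20$.
Here, we prove the conjecture for all~$k\ge3$ under conditions on the branch vertices, that is, the vertices of degree greater than~$2$.
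We show that every $(k+1)$-cycle of a $P_k$-graph contains a branch vertex that is adjacent to two other branch vertices, and that every $(k+1)$-cycle through a vertex of degree~$2$ has a chord.
We also show that the conjecture holds when each branch vertex has at least three neighbours of degree~$2$, provided that the branch vertices induce a forest or that no maximal subdivided edge has length exactly~$3$.
The conjecture in full generality is not settled.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The lengths of the paths between pairs of vertices can say a great deal about a graph.
A classical instance is the friendship theorem of Erd\H{o}s, R\'enyi and S\'os~\cite{ERS}: if any two vertices of a finite graph are joined by exactly one path of length~$2$, then the graph consists of triangles that share a single vertex.
This leads to the following question.
`For which~$k$ is there a finite graph in which any two vertices are joined by exactly one path of length~$k$?'
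Such a graph, on at least two vertices, is called a \emph{$P_k$-graph} or a \emph{generalized friendship graph}.
Kotzig conjectured in 1974 that none exists for~$k\ge3$.
The conjecture appears among the unsolved problems in the book of Bondy and Murty~\cite{BondyMurty}, and it is discussed alongside the friendship theorem in~\cite{AignerZiegler}.

Kotzig~\cite{Kotzig} verified his conjecture for~$k\le8$, and the basic theory is collected in a survey by Bondy~\cite{Bondy}.
Kostochka~\cite{Kostochka} extended the verification to~$k\le20$ by bounding the length of a longest cycle from above and from below.
A proof for~$k\ge12$ was published by Xing and Hu~\cite{XingHu}.
However, as noticed by H\"aggkvist (see~\cite{Wiki}), it treats a result that provides an even cycle of \emph{some} length in a certain range as providing cycles of \emph{all} even lengths in that range.
The conjecture is therefore regarded as open.

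In this paper we leave~$k$ arbitrary and restrict the graph instead.
All degrees in a $P_k$-graph are even, so each vertex either has degree~$2$ or has degree at least~$4$; we call the latter \emph{branch vertices}.
We prove the conjecture for several classes of graphs in which the branch vertices have enough neighbours of degree~$2$.
In one of these classes no restriction is placed on the subgraph induced by the branch vertices.
We stress that this is a partial solution, and we describe the cases that remain in the final section.

Our approach is to compare the paths of lengths~$k-1$, $k$ and~$k+1$ between two vertices, by counting the neighbours of each of them in turn.
The count pairs up paths by means of the rotations of P\'osa~\cite{Posa} and Thomason~\cite{Thomason}.
The closest earlier work in this respect is that of Bondy and Halberstam~\cite{BondyHalberstam}, who used Thomason's technique to obtain parity theorems for paths, with applications to generalized friendship graphs.
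Here we apply a count of this type to one pair of vertices at a time, and we follow the outcome as the pair moves around a cycle.
The only earlier result that we use without proof is a theorem of Thomason (Theorem~\ref{thm:Thomason}).

The paper has the following structure.
Section~\ref{sec:prelim} contains the definitions and the counting lemma.
In Section~\ref{sec:chords} we show that every $(k+1)$-cycle through a vertex of degree~$2$ has a chord (Theorem~\ref{thm:chord}).
In Section~\ref{sec:rings} we describe the $(k+1)$-cycles on which every branch vertex has at least three neighbours of degree~$2$ (Theorem~\ref{thm:structure}).
In Section~\ref{sec:nonexistence} we deduce our nonexistence results (Theorems~\ref{thm:two} and~\ref{thm:rich} and Corollary~\ref{cor:main}).
Open problems are discussed in Section~\ref{sec:discussion}.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple.
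A \emph{$j$-path} is a path with~$j$ edges and no repeated vertex, and a \emph{$j$-cycle} is a cycle with~$j$ edges.
A \emph{chord} of a cycle is an edge that joins two of its vertices but does not belong to it.
We write~$d(v)$ for the degree of a vertex~$v$.
If~$H$ is a path or a cycle, then~$d_H(v)$ denotes the number of neighbours of~$v$ \emph{in the whole graph} that lie on~$H$.
All congruences are modulo~$2$.

\begin{definition}
A \emph{branch vertex} is a vertex of degree at least~$3$.
A vertex is \emph{rich} if it has at least three neighbours of degree~$2$.
A \emph{thread} is a path whose ends are branch vertices and whose internal vertices have degree~$2$.
\end{definition}

Throughout, $k\ge3$ and~$G$ is a $P_k$-graph.
For distinct vertices~$x$ and~$y$, we let~$P(x,y)$ denote the $k$-path from~$x$ to~$y$.
We call the $(k+1)$-cycles of~$G$ its \emph{rings}.
The following facts are due to Kotzig (see~\cite{Bondy}); we include their short proof.

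\begin{lemma}\label{lem:basic}
Every edge of~$G$ lies on exactly one ring, and all degrees are even.
Moreover, every ring contains a branch vertex, and~$k\ge4$.
\end{lemma}
\begin{proof}
The rings through an edge~$xy$ correspond to the $k$-paths from~$x$ to~$y$.
Hence the rings partition the edges, and all degrees are even.
Since~$G$ is connected, a ring without branch vertices would be all of~$G$.
But two vertices at distance~$2$ in a $(k+1)$-cycle are not joined by a $k$-path.

Suppose that~$k=3$, and take a branch vertex~$v$ on a ring.
As~$d(v)\ge4$, it has a neighbour outside the ring.
This neighbour is joined by two $3$-paths to the vertex of the ring opposite to~$v$, which is a contradiction.
\end{proof}

\begin{theorem}[Thomason~\cite{Thomason}]\label{thm:Thomason}
In a graph in which all degrees are odd, every edge lies on an even number of Hamilton cycles.
\end{theorem}

For distinct vertices~$x$ and~$y$, let~$\cQ(x,y)$ be the set of $(k-1)$-paths between them, and let~$a(x,y)$ be the number of $(k+1)$-paths between them.

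\begin{definition}
Let~$x\ne y$, and let~$w\neq x$ be a neighbour of~$y$.
With respect to~$x$, the neighbour~$w$ of~$y$ is
\begin{enumerate}
    \item \emph{free} if~$y$ is not on~$P(x,w)$;
    \item \emph{direct} if~$y$ is the penultimate vertex of~$P(x,w)$; and
    \item \emph{turning} otherwise.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:count}
Let~$x\neq y$. With respect to~$x$, the following hold.
\begin{enumerate}
    \item Appending~$y$ to~$P(x,w)$ gives a bijection between the free neighbours~$w$ of~$y$ and the $(k+1)$-paths from~$x$ to~$y$.
    \item A neighbour of~$y$ is direct if and only if it is missed by some path in~$\cQ(x,y)$, and no neighbour of~$y$ is missed by two such paths.
    \item The number of turning neighbours of~$y$ is even, and it is zero if~$d(y)=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Removing~$y$ from a $(k+1)$-path that ends in~$w,y$ leaves~$P(x,w)$, which gives the first statement.
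If a neighbour~$w$ of~$y$ is not on~$Q\in\cQ(x,y)$, then~$Q$ followed by~$w$ is~$P(x,w)$.
So~$w$ is direct and it determines~$Q$.
Conversely, if~$w$ is direct, then removing it from~$P(x,w)$ leaves such a path~$Q$.

Now let~$w$ be turning, and write~$P(x,w)=x,\ldots,y,w',\ldots,w$, where~$w'\ne w$.
Reversing the part that follows~$y$ gives the $k$-path~$x,\ldots,y,w,\ldots,w'$, which must be~$P(x,w')$.
Thus~$w'$ is turning, and~$w\mapsto w'$ is an involution without fixed points.
Finally, $w$, $w'$ and the predecessor of~$y$ are three distinct neighbours of~$y$.
\end{proof}

\begin{corollary}\label{cor:parity}
For any distinct vertices~$x$ and~$y$ we have
\[
\sum_{Q\in\cQ(x,y)}d_Q(x)\equiv\sum_{Q\in\cQ(x,y)}d_Q(y).
\]
If~$d(x)=d(y)=2$, then the two sums are equal.
\end{corollary}
\begin{proof}
Let~$\varepsilon=1$ if~$x$ and~$y$ are adjacent, and~$\varepsilon=0$ otherwise.
By Lemma~\ref{lem:count},
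\[
d(y)-\varepsilon=a(x,y)+\sum_{Q\in\cQ(x,y)}\bigl(d(y)-d_Q(y)\bigr)+\tau,
\]
where~$\tau$ is even, and~$\tau=0$ if~$d(y)=2$.
Compare this with the same equation for~$x$, and use that~$d(x)$ and~$d(y)$ are even.
\end{proof}

We will mostly apply Corollary~\ref{cor:parity} when~$\cQ(x,y)$ has a single element.
Vertices of degree~$2$ often force this, because of the following observation.
\begin{equation}\tag{$*$}\label{eq:obs}
\parbox{0.85\textwidth}{If a path starts at~$x$ and contains a neighbour of~$x$ of degree~$2$, then this neighbour is the second or the last vertex of the path.}
\end{equation}

\begin{lemma}\label{lem:unique}
Let~$Q$ be a $(k-1)$-path from~$x$ to~$y$. Suppose that
\begin{enumerate}
    \item $x$ and~$y$ have a common neighbour of degree~$2$; or
    \item $x$ is rich, and~$y$ is not a neighbour of~$x$ of degree~$2$; or
    \item $x$ is rich, and the second vertex of~$Q$ is a branch vertex.
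\end{enumerate}
Then~$\cQ(x,y)=\{Q\}$, and consequently~$d_Q(x)\equiv d_Q(y)$.
\end{lemma}
\begin{proof}
In the first case, let~$z$ be the common neighbour.
As~$k-1\ge3$, no path in~$\cQ(x,y)$ contains~$z$.
Each of them therefore forms a ring with~$z$, and there is only one ring through the edge~$xz$.

In the other two cases, suppose that~$Q'\in\cQ(x,y)$ differs from~$Q$.
By~\eqref{eq:obs}, a neighbour of~$x$ of degree~$2$ that lies on~$Q$ or~$Q'$ is the second vertex of~$Q$, the second vertex of~$Q'$, or~$y$.
By assumption, at most two of these are neighbours of~$x$ of degree~$2$.
Since~$x$ is rich, it has a neighbour that is missed by both paths, contradicting Lemma~\ref{lem:count}.
\end{proof}

\begin{lemma}\label{lem:kcycle}
Let~$w,x,y,z$ be consecutive vertices of a $k$-cycle~$Z$.
Suppose that~$w$ is a branch vertex, that~$x$ is rich, and that~$y$ is rich or has degree~$2$.
Then~$d_Z(x)\equiv d_Z(y)\equiv d_Z(z)$.
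\end{lemma}
\begin{proof}
The $(k-1)$-paths between two adjacent vertices correspond to the $k$-cycles through the edge that joins them.
Removing the edge~$xy$ from~$Z$ gives a path from~$x$ to~$y$ with second vertex~$w$.
By Lemma~\ref{lem:unique}, $Z$ is the only $k$-cycle through~$xy$, and~$d_Z(x)\equiv d_Z(y)$.
If~$y$ is rich, then the same argument applies to the edge~$yz$, since~$x$ is a branch vertex.
If~$d(y)=2$, then every $k$-cycle through~$yz$ contains~$xy$.
So~$Z$ is the only one, and~$d_Z(y)\equiv d_Z(z)$ by Corollary~\ref{cor:parity}.
\end{proof}

\section{Cycles that must have a chord}\label{sec:chords}

In this section we slide a $(k-1)$-path around a long cycle.
If the cycle has no chord, then Lemma~\ref{lem:count} leaves only one neighbour unaccounted for at each end of the path.
This forces a $k$-path to slide along with it, which turns out to be impossible.

\begin{theorem}\label{thm:chord}
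Let~$C$ be a cycle of length at least~$k+1$ in a $P_k$-graph, where~$k\ge3$.
If~$C$ contains a rich vertex, or if~$C$ is a ring that contains a vertex of degree~$2$, then~$C$ has a chord.
\end{theorem}
\begin{proof}
Suppose that~$C$ has no chord.
Denote its vertices in cyclic order by~$c_i$, with indices taken modulo the length of~$C$.
For each~$i$, put
\[
y_i=c_{i-k+1},\qquad Q_i=c_i,c_{i-1},\ldots,y_{i+1},y_i,\qquad A_i=P(c_{i-1},y_i).
\]
Then~$Q_i\in\cQ(c_i,y_i)$, and the vertices~$c_i$ and~$y_i$ are not adjacent.

The only neighbour of~$y_i$ on~$Q_i$ is~$y_{i+1}$.
By Lemma~\ref{lem:count}, all other neighbours of~$y_i$ are direct with respect to~$c_i$.
The number of turning neighbours is even, so~$y_{i+1}$ is free or direct.
Similarly, with respect to~$y_i$, the neighbour~$c_{i-1}$ of~$c_i$ is free or direct, and all other neighbours of~$c_i$ are direct.
Hence~$a(c_i,y_i)\le1$, and there are two cases.
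\begin{enumerate}
    \item If~$a(c_i,y_i)=1$, then~$y_{i+1}$ and~$c_{i-1}$ are both free.
    The unique $(k+1)$-path from~$c_i$ to~$y_i$ is then equal to~$A_{i+1}$ followed by~$y_i$, and also to~$c_i$ followed by~$A_i$.
    So~$A_{i+1}$ is obtained from~$A_i$ by adding~$c_i$ at the start and removing the last vertex.
    We call such an index~$i$ \emph{good}.
    \item If~$a(c_i,y_i)=0$, then~$c_{i-1}$ is direct, so the second vertex of~$A_i$ is~$c_i$.
    Removing the first vertex of~$A_i$ gives a path in~$\cQ(c_i,y_i)$ that misses~$c_{i-1}$, and thus differs from~$Q_i$.
\end{enumerate}

We claim that some index is good.
If~$C$ contains a rich vertex, choose~$i$ such that~$c_i$ is rich.
If~$C$ is a ring with a vertex of degree~$2$, choose~$i$ such that this vertex is~$c_{i+1}$, which is a common neighbour of~$c_i$ and~$y_i=c_{i+2}$.
In both cases~$\cQ(c_i,y_i)=\{Q_i\}$ by Lemma~\ref{lem:unique}, so~$i$ is good.

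If~$i$ is good, then the second vertex of~$A_{i+1}$ is~$c_{i-1}$ and not~$c_{i+1}$, so~$i+1$ is good as well.
Therefore all indices are good.
Starting from~$A_1$, whose first vertex is~$c_0$, and applying the first case~$k$ times, we find that
\[
A_{k+1}=c_k,c_{k-1},\ldots,c_0.
\]
However, the last vertex of~$A_{k+1}$ is~$y_{k+1}=c_2$ by definition.
This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:chordless}
Kotzig's conjecture holds for graphs in which no cycle has a chord.
\end{corollary}
\begin{proof}
If~$G$ has a vertex of degree~$2$, apply Theorem~\ref{thm:chord} to the ring through it.
Otherwise an end of a longest path has at least three neighbours on that path, and this gives a cycle with a chord.
\end{proof}

\section{Rings whose branch vertices are rich}\label{sec:rings}

We now determine how the chords of a ring can be arranged when all of its branch vertices are rich.
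Our goal is the following result.

\begin{theorem}\label{thm:structure}
Let~$C$ be a ring of a $P_k$-graph, where~$k\ge3$, and suppose that every branch vertex on~$C$ is rich.
Then~$C$ has a chord, and it is of one of the following two types.
\begin{enumerate}
    \item[\textup{(I)}] Every vertex of~$C$ is incident to an even number of chords.
    Each end of a chord is an end of two threads of length exactly~$3$ contained in~$C$.
    \item[\textup{(II)}] Branch vertices and vertices of degree~$2$ alternate along~$C$, and every branch vertex of~$C$ is incident to an odd number of chords.
    Every vertex of degree~$2$ that has a neighbour on~$C$ has both of its neighbours on~$C$.
\end{enumerate}
\end{theorem}

The proof proceeds in three steps.
We first show that the parity of the number of chords is the same at every second vertex of~$C$.
Next, we route a $(k-1)$-path through a chord, which relates the parities near the two ends of that chord.
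Finally, we treat the two possible parity patterns separately.

For the remainder of this section, $C$ is as in Theorem~\ref{thm:structure}.
We put~$m=k+1\ge5$ and denote the vertices of~$C$ in cyclic order by~$c_i$, with indices modulo~$m$.
We let~$\gamma_i$ be the number of chords incident to~$c_i$.
Note that the ends of a chord are branch vertices, and hence rich.

\subsection{Parities of chords}

\begin{lemma}\label{lem:pattern}
Either all~$\gamma_i$ are even, or~$m$ is even and the vertices can be numbered so that~$\gamma_i$ is odd precisely when~$i$ is even.
\end{lemma}
\begin{proof}
We first show that~$\gamma_{i-1}\equiv\gamma_{i+1}$ for all~$i$.
This is clear if~$c_{i-1}$ and~$c_{i+1}$ both have degree~$2$.
Otherwise one of them is rich.
The other one is not a neighbour of it of degree~$2$, because the two are not consecutive on~$C$.
Lemma~\ref{lem:unique}, applied to the path~$C-c_i$, gives~$1+\gamma_{i-1}\equiv1+\gamma_{i+1}$.

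It remains to exclude that all~$\gamma_i$ are odd.
In that case all degrees in the subgraph induced by the vertices of~$C$ are odd.
By Theorem~\ref{thm:Thomason}, the edge~$c_0c_1$ lies on a second Hamilton cycle of this subgraph.
This is a second ring through~$c_0c_1$, contradicting Lemma~\ref{lem:basic}.
\end{proof}

\begin{lemma}\label{lem:triangle}
No chord of~$C$ has the form~$c_ic_{i+2}$.
\end{lemma}
\begin{proof}
Suppose that~$c_0c_2$ is a chord, and let~$Z$ be the $k$-cycle~$c_0,c_2,c_3,\ldots,c_{-1}$.
Applying Lemma~\ref{lem:kcycle} to~$c_0,c_2,c_3,c_4$ gives~$d_Z(c_2)\equiv d_Z(c_4)$.
We have~$d_Z(c_2)=1+\gamma_2$, and~$d_Z(c_4)=2+\gamma_4$ unless~$c_4$ is adjacent to~$c_1$.
Since~$\gamma_2\equiv\gamma_4$, the vertices~$c_4$ and~$c_1$ must be adjacent.
But then
\[
c_3,c_2,c_0,c_{-1},\ldots,c_4,c_1
\qquad\text{and}\qquad
c_3,c_4,\ldots,c_{-1},c_0,c_2,c_1
\]
are two distinct $k$-paths from~$c_3$ to~$c_1$.
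\end{proof}

Thus every chord~$c_0c_j$ can be written with~$3\le j\le m-3$.
We associate with it the $(k-1)$-path
\[
H_j=c_2,c_3,\ldots,c_j,c_0,c_{-1},\ldots,c_{j+1},
\]
which contains every vertex of~$C$ except for~$c_1$ (see Figure~\ref{fig:chord}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={draw, circle, fill, inner sep=1.6pt}]
    \draw[dashed] (0,0) circle (2);
    \draw[very thick] (50:2) arc (50:-90:2);
    \draw[very thick] (90:2) arc (90:250:2);
    \draw[very thick] (90:2) -- (270:2);
    \node[v, label=90:$c_0$] at (90:2) {};
    \node[v, label=70:$c_1$] at (70:2) {};
    \node[v, label=50:$c_2$] at (50:2) {};
    \node[v, label=30:$c_3$] at (30:2) {};
    \node[v, label=270:$c_j$] at (270:2) {};
    \node[v, label=250:$c_{j+1}$] at (250:2) {};
    \node[v, label=220:$c_{j+2}$] at (230:2) {};
\end{tikzpicture}
\caption{A ring with a chord~$c_0c_j$. The solid lines form the $(k-1)$-path~$H_j$ from~$c_2$ to~$c_{j+1}$. Other chords, and edges that leave the ring, are not drawn.}
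\label{fig:chord}
\end{figure}

\begin{lemma}\label{lem:rotate}
Let~$c_0c_j$ be a chord.
Then~$d_{H_j}(c_2)=1+\gamma_2$ and~$d_{H_j}(c_{j+1})=2+\gamma_{j+1}$.
Moreover, $\gamma_{j+1}\not\equiv\gamma_0$ unless~$c_2$ and~$c_{j+1}$ both have degree~$2$.
\end{lemma}
\begin{proof}
The vertices~$c_1$ and~$c_{j+1}$ are not adjacent, since otherwise~$c_1$ and~$H_j$ would form a second ring through the edge~$c_1c_2$.
The two equations follow.

Suppose that one of~$c_2$ and~$c_{j+1}$ is a branch vertex, and hence rich.
As~$4\le j+1\le m-2$, the two are not consecutive on~$C$, so the other one is not a neighbour of it of degree~$2$.
Lemma~\ref{lem:unique} gives~$1+\gamma_2\equiv\gamma_{j+1}$, and~$\gamma_2\equiv\gamma_0$ by Lemma~\ref{lem:pattern}.
\end{proof}

\subsection{Rings with only even numbers of chords}

\begin{lemma}\label{lem:even}
If all~$\gamma_i$ are even, then~$C$ is of type~\textup{(I)}.
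\end{lemma}
\begin{proof}
Let~$c_0c_j$ be a chord.
By Lemma~\ref{lem:rotate}, the vertices~$x=c_2$ and~$y=c_{j+1}$ have degree~$2$.
Exchanging the roles of the two ends of the chord shows that~$c_{j+2}$ and~$c_1$ have degree~$2$ as well.

Suppose that~$c_3$ also has degree~$2$.
Neither~$c_1$ nor~$c_3$ is equal to~$y$.
So by~\eqref{eq:obs}, every~$Q\in\cQ(x,y)$ contains exactly one of them, which means that~$d_Q(x)=1\le d_Q(y)$.
By the second statement of Corollary~\ref{cor:parity}, we must then have~$d_Q(y)=1$ for all~$Q\in\cQ(x,y)$.
This contradicts~$d_{H_j}(y)=2$.

Hence~$c_0,c_1,c_2,c_3$ is a thread.
Reversing the direction of~$C$ shows that~$c_0,c_{-1},c_{-2},c_{-3}$ is a thread too.
\end{proof}

\subsection{Rings with alternating parities}

In this subsection, we assume that~$m$ is even and that~$\gamma_i$ is odd precisely when~$i$ is even.
In particular, all vertices with an even index are rich.
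If~$c_0c_j$ is a chord, then Lemma~\ref{lem:rotate} shows that~$\gamma_{j+1}$ is even, so~$j$ is even and~$4\le j\le m-4$.
Thus a chord at a vertex with an even index leads to another such vertex.

\begin{lemma}\label{lem:ear}
Let~$i$ be even, and let~$t$ be a neighbour of~$c_i$ of degree~$2$ that is not on~$C$.
Then the other neighbour of~$t$ lies on~$C$ and differs from~$c_{i-1}$ and~$c_{i+1}$.
\end{lemma}
\begin{proof}
We may assume that~$i=2$.
Let~$s$ be the other neighbour of~$t$, and let~$c_0c_j$ be a chord.
Consider the $(k-1)$-path
\[
R=t,c_2,c_3,\ldots,c_j,c_0,c_{-1},\ldots,c_{j+2},
\]
which contains all vertices of~$C$ except for~$c_1$ and~$c_{j+1}$.
Suppose that~$s$ is not on~$R$.
Then~$d_R(t)=1$, and~$t$ is not adjacent to the rich vertex~$c_{j+2}$.
All chords at~$c_{j+2}$ lead to vertices with an even index, and these lie on~$R$.
So~$d_R(c_{j+2})=1+\gamma_{j+2}$ is even, contradicting Lemma~\ref{lem:unique}.

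Hence~$s$ lies on~$C$ and~$s\ne c_1$.
By reversing the direction of~$C$ we also obtain~$s\ne c_3$.
\end{proof}

\begin{lemma}\label{lem:odd}
Every vertex of~$C$ with an odd index has degree~$2$.
\end{lemma}
\begin{proof}
Suppose without loss of generality that~$c_{-1}$ is a branch vertex, and hence rich.
The vertex~$c_2$ is rich, and at most two of its neighbours of degree~$2$ lie on~$C$.
So it has a neighbour~$t$ of degree~$2$ that is not on~$C$.
Let~$s$ be the other neighbour of~$t$.
By Lemma~\ref{lem:ear}, $s$ lies on~$C$ and~$s\ne c_1$.
Also~$s\ne c_0$, as otherwise replacing~$c_1$ by~$t$ would give a second ring through the edge~$c_2c_3$.
Therefore~$s$ lies on the $(k-1)$-path
\[
R=t,c_2,c_3,\ldots,c_{-1},
\]
and~$d_R(t)=2$.

Suppose first that~$s\ne c_{-1}$.
By Lemma~\ref{lem:triangle}, all chords at~$c_{-1}$ lead to vertices of~$R$.
So~$d_R(c_{-1})=1+\gamma_{-1}$ is odd.
As~$c_{-1}$ is rich and not adjacent to~$t$, this contradicts Lemma~\ref{lem:unique}.

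Now suppose that~$s=c_{-1}$.
Then~$R$ closes to a $k$-cycle~$Z$ on which~$c_{-2},c_{-1},t,c_2$ are consecutive, and Lemma~\ref{lem:kcycle} gives~$d_Z(t)\equiv d_Z(c_2)$.
However, $d_Z(t)=2$, whereas~$d_Z(c_2)=2+\gamma_2$ by Lemma~\ref{lem:triangle}, and this number is odd.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemma~\ref{lem:basic}, the ring~$C$ contains a branch vertex.
This vertex is rich, so~$C$ has a chord by Theorem~\ref{thm:chord}.
If all~$\gamma_i$ are even, then~$C$ is of type~(I) by Lemma~\ref{lem:even}.
Otherwise the parities alternate by Lemma~\ref{lem:pattern}, and~$C$ is of type~(II) by Lemmas~\ref{lem:odd} and~\ref{lem:ear}.
\end{proof}

\section{Nonexistence of $P_k$-graphs}\label{sec:nonexistence}

To pass from one ring to the whole graph, we use the fact that a chord of a ring is itself an edge of another ring.
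That second ring has two consecutive branch vertices, so it cannot be of type~(II).

\begin{theorem}\label{thm:rich}
Let~$G$ be a $P_k$-graph with~$k\ge3$ in which every branch vertex is rich.
Then~$G$ contains a cycle, each of whose vertices is an end of two threads of length exactly~$3$.
In particular, all vertices of this cycle are branch vertices.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:structure} applies to every ring of~$G$.
Take a chord of any ring, and let~$C$ be the ring that contains this chord as an edge.
Then~$C$ is not of type~(II), so it is of type~(I).
The chords of~$C$ form a graph with at least one edge in which all degrees are even.
This graph contains a cycle, and that cycle has the required property.
\end{proof}

Our second theorem makes no assumption on the $P_k$-graph.

\begin{theorem}\label{thm:two}
For~$k\ge3$, every $(k+1)$-cycle of a $P_k$-graph contains a branch vertex that is adjacent to at least two other branch vertices.
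\end{theorem}
\begin{proof}
Suppose that every branch vertex on a ring~$C$ is adjacent to at most one branch vertex.
Branch vertices have degree at least~$4$, so those on~$C$ are rich and Theorem~\ref{thm:structure} applies.
If~$C$ is of type~(I), then an end of a chord is incident to at least two chords, which is a contradiction.

So~$C$ is of type~(II).
Every branch vertex on~$C$ is incident to a chord, and therefore all of its other neighbours have degree~$2$.
Each of those neighbours has both of its own neighbours on~$C$.
Since~$G$ is connected, it follows that all branch vertices of~$G$ lie on~$C$.
They are all rich, so~$G$ contains a cycle of branch vertices by Theorem~\ref{thm:rich}.
The vertices of this cycle lie on~$C$ and are adjacent to two branch vertices each, which is a contradiction.
\end{proof}

Theorems~\ref{thm:rich} and~\ref{thm:two} immediately give the following cases of Kotzig's conjecture.

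\begin{corollary}\label{cor:main}
Let~$k\ge3$. A graph is not a $P_k$-graph if it satisfies one of the following conditions.
\begin{enumerate}
    \item It has a $(k+1)$-cycle on which every branch vertex is adjacent to at most one branch vertex.
    \item Every branch vertex has at least three neighbours of degree~$2$, and the branch vertices induce a forest.
    \item Every branch vertex has at least three neighbours of degree~$2$, and no thread has length exactly~$3$.
\end{enumerate}
\end{corollary}

Note that the first condition concerns a single cycle and its neighbours.
The third condition allows the branch vertices to induce any graph.

\section{Discussion}\label{sec:discussion}

We have studied Kotzig's conjecture by comparing the paths of lengths~$k-1$, $k$ and~$k+1$ between pairs of vertices on or near a cycle.
This gave restrictions that hold in every $P_k$-graph (Theorems~\ref{thm:chord} and~\ref{thm:two}), and it proved the conjecture, for all~$k\ge3$, in the classes of Corollaries~\ref{cor:chordless} and~\ref{cor:main}.

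Two obstacles separate these results from the full conjecture.
The first is the exceptional cycle in Theorem~\ref{thm:rich}.
It arises because both ends of the path~$H_j$ can have degree~$2$, in which case a second $(k-1)$-path between them may restore the parity required by Corollary~\ref{cor:parity}.
We showed that this needs threads of length exactly~$3$, but we were not able to rule it out.
Doing so would prove the conjecture for all graphs in which every branch vertex is rich.

The second obstacle is more serious.
If a branch vertex has at most two neighbours of degree~$2$, then our argument no longer shows that the $(k-1)$-paths from it have distinct ends.
Corollary~\ref{cor:parity} then constrains only a sum over several paths, and we do not know how to recover the contribution of a single one.
A first question in this direction is whether Theorem~\ref{thm:chord} extends to all rings.
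Can a $P_k$-graph have a chordless $(k+1)$-cycle that consists of branch vertices?

Finally, Wenger and West~\cite{WengerWest} studied uniquely cycle-saturated graphs, in which non-adjacent vertices are joined by exactly one $k$-path and adjacent vertices by none.
These graphs need not have even degrees, but their neighbours can be counted in much the same way as in Lemma~\ref{lem:count}.
It would be interesting to know whether the sliding argument of Section~\ref{sec:chords} has a counterpart for them.

\end{document}
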